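\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}

\title{Private Retrieval with Hidden Caches:\\ The Exact Tradeoff with Uncoded Prefetching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user privately retrieves one of $K$ messages from $N$ replicated databases, aided by a cache that holds an uncoded fraction $r$ of each message at positions unknown to the databases. Wei, Banawan and Ulukus posed this problem in 2017 and solved it for $K\le 3$ and for extreme values of $r$, leaving a gap of up to $1/6$ in the normalized download cost. We determine the optimal download cost for all $N$, $K$ and $r$, by proving that their scheme is optimal among all protocols, linear or not. The converse evaluates the answers on a lattice of overlapping copies of the library and reads this lattice in a sorted, acyclic order. It remains valid when each message is separately compressed into the cache by an arbitrary function.
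\end{abstract}

\section{Introduction and System Model}\label{sec:model}
We study cache-aided private information retrieval (PIR) in the model of~\cite{WBU}. Each of $N\ge2$ non-colluding databases stores the same $K\ge 2$ independent messages $W_1,\dots,W_K$, each uniform on $\{0,1\}^L$. A protocol has three phases.

\paragraph{Prefetching phase}
The user draws a random set $\Hb$ of bit positions, $rL$ in each message, independently of the messages. It stores the corresponding bits $Z=(Z_1,\dots,Z_K)$, where $Z_k$ comes from $W_k$. The databases know the protocol but not $\Hb$.

\paragraph{Query phase}
A demand $\theta\in\{1,\dots,K\}$ then arises, independently of $\Hb$ and of the messages. From $\theta$, $\Hb$ and private randomness, the user forms queries $Q_1^{[\theta]},\dots,Q_N^{[\theta]}$. Thus $(\Hb,Q^{[\theta]}_{1:N})$ is independent of the messages.

\paragraph{Retrieval phase}
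Database $n$ returns an answer $A_n^{[\theta]}$, which may be any deterministic function of its query and of the messages. \emph{Privacy} requires that, for each $n$, the law of $(Q_n^{[\theta]},A_n^{[\theta]},W_{1:K})$ be the same for all $\theta$. \emph{Reliability} requires that for all $\theta$,
\begin{equation}\label{eq:reliability}
H\big(W_\theta \mid Z,\Hb,Q^{[\theta]}_{1:N},A^{[\theta]}_{1:N}\big)\le \epsilon L,
\end{equation}
where $\epsilon\to0$ as $L\to\infty$.

\paragraph{Performance measure}
The normalized download cost is $D=\frac1L\sum_{n}H(A_n^{[\theta]})$. We write $D^*(r)$ for the infimum of the limiting costs of private and reliable protocols with caching ratio $r$.

\paragraph{Context and related work}
PIR was introduced in~\cite{Chor}. Sun and Jafar~\cite{SJ} showed that $D^*(0)=\sum_{j=0}^{K-1}N^{-j}$. Tandon~\cite{Tandon} showed that a cache known to the databases only multiplies this cost by $1-r$. Wei, Banawan and Ulukus~\cite{WBU} found that a hidden cache does strictly better. They gave a scheme whose cost is piecewise linear in $r$ with $K$ segments, and they proved the lower bound
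\begin{equation}\label{eq:oldbound}
D^*(r)\ge\max_{0\le m<K}\bigg\{(1-r)\sum_{j=0}^{m}\frac1{N^{j}}-r\sum_{j=0}^{m-1}\frac{m-j}{N^{j}}\bigg\}.
\end{equation}
This bound meets their scheme on the first segment and on the last two. On the other $K-3$ segments it leaves a gap, whose worst-case value is $1/6$. To our knowledge, \eqref{eq:oldbound} is the best published converse. Variants in which the cache is partly known, or in which its identity must also stay private, are treated in~\cite{WBUpartial} and~\cite{WU}.

One step of our proof resembles the converse of Parrinello, \"Unsal and Elia~\cite{PUE} for coded caching with shared caches, which builds on~\cite{WTP,YMA}. They select an acyclic family of subfiles by a single sorted permutation, and average over the demands only afterwards, so that the bound depends on set sizes alone. In PIR the answers are arbitrary functions and there are no subfiles to sort. We sort \emph{copies} of the answers, placed on a lattice.

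We use some older ideas. The step that combines the $N$ databases extends that of~\cite{SJ,WBU}. Auxiliary copies of random variables appear in converse arguments from~\cite{ZY} onward. Entropies of lattice strips, and the chain rule along an invariant order, come from ergodic theory~\cite{KW,Milnor}.

\paragraph*{Paper outline}
Section~\ref{sec:results} states the tradeoff and Section~\ref{sec:converse} proves a family of lower bounds. Section~\ref{sec:scheme} recalls the scheme of~\cite{WBU}, shows that it meets these bounds, and works out an example. Section~\ref{sec:conclusions} concludes.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\bar S=[K]\setminus S$ for $S\subseteq[K]$. The unit vectors of $\Zb^K$ are $e_1,\dots,e_K$. For random variables $X(x)$ indexed by points $x$, we write $X(\Omega)=(X(x))_{x\in\Omega}$. Conditioning on an infinite family means conditioning on the $\sigma$-algebra it generates. Empty sums are zero, and $\binom{n}{-1}=0$.

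\section{Main Results}\label{sec:results}
For $s=0,\dots,K-1$, let $c_s=\binom{K-2}{s-1}$ and
\begin{align}
u_s&=N\sum_{i=0}^{K-1-s}\binom{K-1}{s+i}(N-1)^i,\\
d_s&=N\sum_{i=0}^{K-1-s}\binom{K}{s+1+i}(N-1)^i .
\end{align}

\begin{theorem}\label{thm:main}
For all $N\ge2$ and $K\ge2$, the optimal download cost $D^*(r)$, $0\le r\le1$, is the piecewise linear function joining the points
\begin{equation}\label{eq:corners}
(r_s,D_s)=\Big(\frac{c_s}{c_s+u_s},\frac{d_s}{c_s+u_s}\Big),\quad 0\le s\le K-1,
\end{equation}
and $(r_K,D_K)=(1,0)$.
\end{theorem}

Achievability is due to~\cite[Theorem~1]{WBU}. Our contribution is the converse, which is proved in Sections~\ref{sec:converse} and~\ref{sec:match}. It is new on the whole interval $r_1<r<r_{K-2}$.

\begin{remark}\label{rem:separate}
The converse uses only two properties of the cache. Each $Z_k$ is a function of $(W_k,\Hb)$, and
\begin{equation}\label{eq:cachesize}
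\textstyle\sum_{k=1}^K H(Z_k\mid\Hb)\le KrL .
\end{equation}
Hence nothing is gained by caching unequal amounts of the messages, or by caching arbitrary secret functions of each individual message.
\end{remark}

The gap left by~\eqref{eq:oldbound} is largest when there are many messages~\cite{WBU}. In that regime the tradeoff takes a simple form.

\begin{corollary}\label{cor:limit}
For fixed $N$ and $r$,
\[
\lim_{K\to\infty}D^*(r)=
\begin{cases}
\dfrac{N(1-r)^2}{N-1+r}, & 0\le r\le \frac1{N+1},\\[2mm]
1-r, & \frac1{N+1}\le r\le 1.
\end{cases}
\]
\end{corollary}

\begin{proof}
The case $r=0$ is $D_0\to N/(N-1)$. The second case holds for every $K$, since $(r_{K-1},D_{K-1})=(\frac1{N+1},\frac N{N+1})$.

Now let $s/K\to\sigma\in(\frac{N-1}N,1)$. The ratio of consecutive terms of $u_s$ decreases in $i$, and for fixed $i$ it tends to $(N-1)(1-\sigma)/\sigma<1$. By dominated convergence,
\[
u_s\Big/\binom{K-1}{s}\to \frac{N\sigma}{N\sigma-N+1}.
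\]
Also $c_s/\binom{K-1}{s}\to\sigma$. The $i$-th term of $d_s$ is $K/(s+1+i)$ times that of $u_s$, so $d_s/u_s\to1/\sigma$. Therefore
\[
\frac{r_s}{1-r_s}\to\sigma-\frac{N-1}{N},\qquad \frac{D_s}{1-r_s}\to\frac1\sigma .
\]
Eliminating $\sigma$ gives the stated curve on $(0,\frac1{N+1})$. This curve is continuous and $D^*$ is nonincreasing, so the convergence holds at each fixed $r$.
\end{proof}

The limit of the achievable cost was already studied in~\cite{WBU}. Corollary~\ref{cor:limit} adds that no protocol does better. In particular, the gap of $1/6$ was entirely due to the converse.

\section{Information Theoretic Converse}\label{sec:converse}
We prove one linear lower bound for each $a\in[K]$. Until the averaging step, we fix a demand $\theta$ and a realization of $(\Hb,Q^{[\theta]}_{1:N})$. The messages keep their law. Each $A_n$ becomes a fixed function of $W_{1:K}$, and each $Z_k$ a fixed function of $W_k$. Put
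\[
I_\theta=H(W_\theta\mid Z_\theta)-H(W_\theta\mid A_{1:N},Z).
\]

\paragraph*{A lattice of libraries}
A \emph{$k$-line} is a set $x+\Zb e_k\subset\Zb^K$. For every $k$ and every $k$-line, draw a copy of $W_k$, all copies being independent. Let $W_k(x)$ be the copy on the $k$-line through $x$. Each point $x$ then carries a library $(W_1(x),\dots,W_K(x))$ with the original law. Let $A_n(x)$ and $Z_k(x)$ be the answers and cache contents computed from it.

We write $\Wv_T$ for all the copies of the messages in $T\subseteq[K]$, and $\Zv$ for all the $Z_k(x)$. The joint law of these variables is invariant under translations of $\Zb^K$.

The \emph{level} of $x$ is $\lambda(x)=x_1+\dots+x_K$. Every line meets every level exactly once. The \emph{strip} of width $b$ is
\[
\Omega_b=\{x:0\le\lambda(x)<b\}.
\]
The set $B_m=\{x: x_1,\dots,x_{K-1}\in[m]\}$ contains $m^{K-1}$ points of each level. We call a total order on a union of levels \emph{invariant} if it is preserved by the translations that preserve $\lambda$. The following chain rule is classical, and we include its short proof.

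\begin{lemma}\label{lem:chain}
Let $X(x)$ be a fixed function of the library at $x$, and let $\Cc$ be $\Wv_T$ or $(\Wv_T,\Zv)$. Let $\Omega$ be a finite union of levels with an invariant order $<$, and pick a point $p_y$ in each level $y$ of $\Omega$. Then
\begin{multline}\label{eq:chain}
\lim_{m\to\infty} m^{1-K}H\big(X(\Omega\cap B_m)\mid\Cc\big)\\
=\sum_y H\big(X(p_y)\mid X(\{x\in\Omega:x<p_y\}),\Cc\big).
\end{multline}
\end{lemma}

\begin{proof}
Expand the entropy on the left along $<$. By invariance, the term of a point of level $y$ is at least the $y$-th summand on the right. Given $\delta>0$, some finite set of predecessors of $p_y$ already gives that summand to within $\delta$. For all but $O(m^{K-2})$ points of level $y$ in $B_m$, the corresponding translate of this finite set lies in $B_m$. The terms of these points exceed the summand by at most $\delta$, and all other terms are bounded. Let $m\to\infty$ and then $\delta\to0$.
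\end{proof}

We call~\eqref{eq:chain} the \emph{rate} of $X$ on $\Omega$ given $\Cc$. It does not depend on the order, and it is unchanged when $\Omega$ is translated. For $S\subseteq[K]$ define
\begin{align*}
\Phi_{n,S}(b)&=\text{rate of $A_n$ on $\Omega_b$ given $\Wv_{\bar S}$},\\
\Phi_{*,S}(b)&=\text{rate of $A_{1:N}$ on $\Omega_b$ given $(\Wv_{\bar S},\Zv)$}.
\end{align*}
Both vanish at $b=0$, and $\Phi_{n,S}(b)\le bH(A_n)$.

As motivation, suppose that $A_n$ is a sum of one bit from each of $k$ messages of $S$. Then $\Phi_{n,S}(b)=\min(b,k)$. Strips thus measure how many messages an answer mixes, in a way that makes sense for arbitrary functions.

\paragraph*{The cost of the cache}
A strip uses each copy of a message several times, but it pays for the cached part of that copy only once. Precisely, for all $n$, $S$ and $b$,
\begin{equation}\label{eq:cachecost}
\Phi_{*,S}(b)\ge\Phi_{n,S}(b)-\sum_{k\in S}H(Z_k).
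\end{equation}
Indeed, at most $(m+b)^{K-1}$ of the $k$-lines meet $\Omega_b\cap B_m$, and the copies on the other lines are independent of everything computed on this set. So conditioning on $\Zv$ lowers $H(A_n(\Omega_b\cap B_m)\mid\Wv_{\bar S})$ by at most $(m+b)^{K-1}\sum_{k\in S}H(Z_k)$. Including the other answers can only raise the entropy.

\paragraph*{Combining the databases}
Let $\theta\notin S$ and $S^+=S\cup\{\theta\}$. Let $\prec$ be a translation-invariant total order on the $\theta$-lines, and let $\Pc$ be the union of the $\theta$-lines that precede the axis $\Zb e_\theta$. The point $\ell e_\theta$ of the axis has level $\ell$. For $0\le\ell<b$, define
\begin{align*}
G_n(\ell,b)&=H\big(A_n(\ell e_\theta)\mid A_n(\Pc\cap\Omega_b),W_\theta(\Pc),\Wv_{\overline{S^+}}\big),\\
M_n(\ell,b)&=H\big(A_n(\ell e_\theta)\mid A_n(\Pc\cap\Omega_b),\Wv_{\bar S}\big),\\
M_*(\ell,b)&=H\big(A_{1:N}(\ell e_\theta)\mid A_{1:N}(\Pc\cap\Omega_b),\Wv_{\bar S},\Zv\big).
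\end{align*}
The copy of $W_\theta$ on the axis is unknown in $G_n$, and known in $M_n$ and $M_*$.

A $k$-line with $k\in S$ lies inside a single hyperplane $\{x:x_\theta=\text{const}\}$. This gives the following \emph{slice property}: given $\Wv_{\bar S}$, or given $(\Wv_{\bar S},\Zv)$, the answers on different hyperplanes of this form are mutually independent.

\begin{lemma}\label{lem:servers}
For every such order $\prec$,
\begin{gather}
\sum_{\ell=0}^{b-1}M_n(\ell,b)=\Phi_{n,S}(b),\quad
\sum_{\ell=0}^{b-1}M_*(\ell,b)=\Phi_{*,S}(b),\label{eq:sumM}\\
\sum_{n=1}^N G_n(\ell,b)\ge I_\theta+M_*(\ell,b).\label{eq:servers}
\end{gather}
\end{lemma}

\begin{proof}
Order $\Omega_b$ first by $\theta$-line, according to $\prec$, and then by increasing level. The predecessors of $\ell e_\theta$ are $\Pc\cap\Omega_b$ and the points $\ell'e_\theta$ with $0\le\ell'<\ell$. By the slice property, the latter points can be dropped from the conditioning. Lemma~\ref{lem:chain} now gives~\eqref{eq:sumM}.

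For~\eqref{eq:servers}, put $p=\ell e_\theta$ and
\[
\mathcal F=\big(A_{1:N}(\Pc\cap\Omega_b),W_\theta(\Pc),\Wv_{\overline{S^+}},\Zv\big).
\]
Conditioning and subadditivity give
\begin{align*}
\sum_nG_n(\ell,b)&\ge H(A_{1:N}(p)\mid\mathcal F)\\
&= I(A_{1:N}(p);W_\theta(p)\mid\mathcal F)\\
&\quad+H(A_{1:N}(p)\mid\mathcal F,W_\theta(p)).
\end{align*}
The last term is at least $M_*(\ell,b)$, which conditions on more. Since $\Pc$ avoids the axis, $\mathcal F$ is a function of $Z_\theta(p)$ and of copies other than $W_\theta(p)$. Hence $H(W_\theta(p)\mid\mathcal F)=H(W_\theta\mid Z_\theta)$. Since $\mathcal F$ contains the cache at $p$,
\[
H(W_\theta(p)\mid\mathcal F,A_{1:N}(p))\le H(W_\theta\mid A_{1:N},Z).
\]
So the mutual information is at least $I_\theta$.
\end{proof}

\paragraph*{A sorted acyclic order}
We next bound the terms $G_n$ from above, for all the messages of a set at once. Fix reals $t_1>t_2>\dots>t_K$ that are linearly independent over $\mathbb Q$, and let
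\[
\psi_\theta(x)=\sum_{k=1}^K t_kx_k-t_\theta\lambda(x).
\]
This linear function vanishes on $\Zb^K$ exactly on $\Zb e_\theta$. It therefore defines a translation-invariant total order on the $\theta$-lines, with $\Pc=\{\psi_\theta<0\}$. For $\theta\in T\subseteq[K]$, let $G_n^{\theta,T}$ denote $G_n$ for this order and for $S=T\setminus\{\theta\}$.

The next lemma involves only one answer function, and does not refer to the demand.

\begin{lemma}\label{lem:sorted}
If $|T|=J\ge a$, then
\begin{multline}\label{eq:sorted}
\sum_{\theta\in T}\sum_{\ell=0}^{a-1}G_n^{\theta,T}(\ell,a)\\
\le (J-a+1)\Phi_{n,T}(a)+2\sum_{b=1}^{a-1}\Phi_{n,T}(b).
\end{multline}
\end{lemma}

\begin{proof}
Sort $T$ as $k_1<\dots<k_J$, and assign message $k_y$ to level $y$. Define offsets by $\gamma_1=0$ and
\[
\gamma_{y+1}=\gamma_y+\tfrac12(t_{k_y}+t_{k_{y+1}}).
\]
The increments after level $y$ are smaller than $t_{k_y}$, and those before it are larger. Hence
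\begin{equation}\label{eq:concave}
\gamma_{y'}-\gamma_y<t_{k_y}(y'-y)\qquad\text{for all }y'\ne y .
\end{equation}
Order the points of levels $1,\dots,J$ by the value of $\sum_kt_kx_k-\gamma_{\lambda(x)}$, breaking ties by level. Two points of the same level never tie, so this is an invariant total order.

Let $p$ have level $y$, and let $x<p$ have level $y'$. Then $\sum_kt_k(x_k-p_k)\le\gamma_{y'}-\gamma_y$, and the inequality is strict if $y'=y$. Together with~\eqref{eq:concave}, this gives
\begin{equation}\label{eq:acyclic}
\psi_{k_y}(x-p)<0 .
\end{equation}
This is the acyclicity we need: no point before $p$ uses the copy $W_{k_y}(p)$.

For $i=2-a,\dots,J$, consider the window of levels
\[
V_i=\{i,\dots,i+a-1\}\cap[J].
\]
Apply Lemma~\ref{lem:chain}, with the above order, to $A_n$ on these levels given $\Wv_{\bar T}$. It expresses $\Phi_{n,T}(|V_i|)$ as a sum of one term for each $y\in V_i$.

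Take the term of level $y$, and put $\theta=k_y$ and $\ell=y-i$. Translate its point $p_y$ to $\ell e_\theta$. The window moves into $\Omega_a$, and by~\eqref{eq:acyclic} the predecessors of $p_y$ move into $\{\psi_\theta<0\}$. So this term conditions on less than $G_n^{\theta,T}(\ell,a)$ does, and
\[
\Phi_{n,T}(|V_i|)\ge\sum_{y\in V_i}G_n^{k_y,T}(y-i,a).
\]
Now sum over $i$. On the right, each pair $(y,\ell)$ with $y\in[J]$ and $0\le\ell<a$ occurs once. On the left, $J-a+1$ windows have size $a$, and each size $1,\dots,a-1$ occurs twice.
\end{proof}

\begin{remark}
Lemma~\ref{lem:sorted} plays the role that the sorted acyclic subgraph plays in~\cite[Lemma~2]{PUE}. Sorting makes the offsets concave. Concavity in turn makes one sweep of the lattice compatible with the $J$ different orders $\psi_{k_1},\dots,\psi_{k_J}$, one on each level.
\end{remark}

\paragraph*{A second order}
The bound~\eqref{eq:sorted} brings in the strips of width less than $a$. To cancel them we need one more inequality.

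\begin{lemma}\label{lem:stack}
For $\theta\notin S$ and $i\ge0$,
\begin{multline}\label{eq:stack}
\sum_{n=1}^N\big[\Phi_{n,S^+}(i+1)-\Phi_{n,S}(i)\big]\\
\ge I_\theta+\Phi_{*,S}(i+1)-\Phi_{*,S}(i)\ \ge\ I_\theta .
\end{multline}
\end{lemma}

\begin{proof}
Order the $\theta$-lines by $\lambda(x)-x_\theta$, breaking ties lexicographically in $(x_k)_{k\ne\theta}$. Points of $\Pc$ with $x_\theta=\ell$ then have level at most $\ell$. By the slice property, $M_n(\ell,b)$ and $M_*(\ell,b)$ do not depend on $b>\ell$. Call them $M_n(\ell)$ and $M_*(\ell)$. From~\eqref{eq:sumM},
\begin{gather*}
\sum_{\ell=0}^{i-1}M_n(\ell)=\Phi_{n,S}(i),\\
M_*(i)=\Phi_{*,S}(i+1)-\Phi_{*,S}(i)\ge0 .
\end{gather*}
Expand $\Phi_{n,S^+}(i+1)$ by Lemma~\ref{lem:chain}, ordering $\Omega_{i+1}$ first by $\theta$-line and then by \emph{decreasing} level. The point $ie_\theta$ comes first on its line, so its term is at least $G_n(i,i+1)$. In the term of $\ell e_\theta$ with $\ell<i$, condition also on all the copies of $W_\theta$. By the slice property the result is $M_n(\ell)$. Hence
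\[
\Phi_{n,S^+}(i+1)\ge G_n(i,i+1)+\Phi_{n,S}(i).
\]
Sum over $n$ and apply~\eqref{eq:servers}.
\end{proof}

\paragraph*{Averaging over queries and demands}
We now take expectations over $(\Hb,Q_{1:N}^{[\theta]})$. The quantities $\Phi_{n,S}$ and $G_n$ depend on this realization only through the query sent to database $n$. By privacy, their expectations are the same under every demand. We may therefore use~\eqref{eq:servers} once for each $\theta\in T$, and add the results by means of~\eqref{eq:sorted}.

Let $\phi_j(b)$ be the average of $\mathbb E[\Phi_{n,S}(b)]/L$ over all $n$ and all $S$ of size $j$. Put
\[
h=\frac1{NL}\sum_{n=1}^N H(A_n^{[\theta]}\mid Q_n^{[\theta]}),\qquad U=1-r-\epsilon .
\]
Then $D\ge Nh$ and $\phi_j(b)\le bh$.

Draw $(\theta,S)$ uniformly among the pairs with $|S|=j$ and $\theta\notin S$. Then $S$ and $S^+$ are uniform among the sets of their sizes, and $\theta$ is uniform in $S^+$. By~\eqref{eq:reliability} and~\eqref{eq:cachesize}, the mean of $I_\theta$ is at least $UL$, and the mean of $\sum_{k\in S}H(Z_k)$ is at most $jrL$.

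Fix $a\in[K]$, and let $a\le j\le K-1$. We obtain three inequalities.

First, sum~\eqref{eq:servers} over $\ell$, with $b=a$ and the order $\psi_\theta$. Bound the right side using~\eqref{eq:sumM} and~\eqref{eq:cachecost}, and the left side using Lemma~\ref{lem:sorted} with $T=S^+$. After averaging,
\begin{multline}\label{eq:A}
\frac{N}{j+1}\Big[(j+2-a)\phi_{j+1}(a)+2\sum_{b=1}^{a-1}\phi_{j+1}(b)\Big]\\
\ge aU+\phi_j(a)-jr .
\end{multline}

Second, sum the first inequality of~\eqref{eq:stack} over $i=0,\dots,a-1$ and use~\eqref{eq:cachecost}. After averaging,
\begin{equation}\label{eq:B}
N\Big[\sum_{b=1}^{a}\phi_{j+1}(b)-\sum_{b=1}^{a-1}\phi_j(b)\Big]\ge aU+\phi_j(a)-jr .
\end{equation}

Third, \eqref{eq:stack} with $|S|=i$ gives $N[\phi_{i+1}(i+1)-\phi_i(i)]\ge U$. Summing over $i=0,\dots,a-1$,
\begin{equation}\label{eq:start}
N\phi_a(a)\ge aU .
\end{equation}

\paragraph*{Eliminating the strip entropies}
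Define the nonnegative numbers
\[
\Psi_j=ah-\phi_j(a),\qquad R_j=\sum_{b=1}^{a-1}\big(bh-\phi_j(b)\big),
\]
and let $E_j=jr-aU+a(N-1)h$. In these terms, \eqref{eq:A}, \eqref{eq:B} and~\eqref{eq:start} read
\begin{align}
\tfrac{N}{j+1}\big[(j+2-a)\Psi_{j+1}+2R_{j+1}\big]&\le\Psi_j+E_j,\label{eq:A2}\\
N\big[\Psi_{j+1}+R_{j+1}\big]&\le\Psi_j+NR_j+E_j,\label{eq:B2}\\
\Psi_a&\le ah-aU/N .\label{eq:start2}
\end{align}
Set $\alpha_a=1$ and $\beta_a=0$, and for $j\ge a$ let
\begin{align*}
\alpha_{j+1}&=(N-1)\beta_j+\frac{N(j+2-a)-2}{j+1}\,\alpha_j,\\
\beta_{j+1}&=\beta_j+\frac{2}{j+1}\,\alpha_j .
\end{align*}
All these weights are nonnegative. Put $w_j=\alpha_j+\beta_j$ and
\[
F_j=w_j\Psi_j+N\beta_jR_j .
\]
The sum of $\alpha_j$ times~\eqref{eq:A2} and $\beta_j$ times~\eqref{eq:B2} is exactly
\[
F_{j+1}\le F_j+w_jE_j .
\]
Since $F_a=\Psi_a$ and $F_K\ge0$, telescoping and~\eqref{eq:start2} give
\[
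0\le ah-\frac{aU}{N}+\sum_{j=a}^{K-1}w_jE_j .
\]
With $\Lambda_a=\sum_{j=a}^{K-1}w_j$ and $\Lambda'_a=\sum_{j=a}^{K-1}jw_j$, this is
\begin{equation}\label{eq:line}
Nh\ \ge\ \frac{(1+N\Lambda_a)\,U-\frac Na\Lambda_a'\,r}{1+(N-1)\Lambda_a}.
\end{equation}
Recall that $D\ge Nh$, and let $\epsilon\to0$. For every $a\in[K]$ and every $r$, we conclude that
\begin{equation}\label{eq:final}
D^*(r)\ \ge\ \frac{(1+N\Lambda_a)(1-r)-\frac Na\Lambda_a'\,r}{1+(N-1)\Lambda_a}.
\end{equation}

\section{Retrieval Scheme}\label{sec:scheme}
This section recalls the scheme of~\cite{WBU} and shows that the line~\eqref{eq:final} passes through its corner points $a-1$ and $a$.

\subsection{Description of the Scheme}
Fix $s\in\{0,\dots,K-1\}$ and take $L=c_s+u_s$. The case $s=0$ is the scheme of~\cite{SJ}.

\subsubsection{Prefetching}
The user privately relabels the bits of each message by an independent uniform permutation, and caches the first $c_s$ bits of each message.

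\subsubsection{Retrieval}
A sum of \emph{type} $B\subseteq[K]$ contains one bit from each message of $B$. For every $B$ with $|B|\ge s+1$, each database is asked for
\[
\mu(B)=(N-1)^{|B|-s-1}
\]
sums of type $B$. We put $\mu(B)=0$ for smaller $B$. The sums are formed as follows.
\begin{itemize}
\item If $\theta\notin B$, the sum consists of new uncached bits.
\item If $\theta\in B$ and $|B|=s+1$, a new bit of $W_\theta$ is added to $s$ cached bits. The same cached bits serve all the databases, and $c_s$ bits of each undesired message are used in this way.
\item If $\theta\in B$ and $|B|>s+1$, a new bit of $W_\theta$ is added to one of the $(N-1)\mu(B\setminus\{\theta\})=\mu(B)$ sums of type $B\setminus\{\theta\}$ obtained from the other databases.
\end{itemize}
Every sum that involves $W_\theta$ thus yields a new bit of it. Whatever the demand, a database sees the same numbers of sums of each type, on distinct and uniformly random positions. This ensures privacy.

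\subsection{Calculation of the Download Cost and Optimality}\label{sec:match}
Counting the sums gives
\begin{equation}\label{eq:counts}
N\sum_B\mu(B)=d_s,\qquad N\sum_{B\ni\theta}\mu(B)=u_s .
\end{equation}
The user downloads $d_s$ bits and learns the $u_s$ bits of $W_\theta$ that it lacks, so it attains $(r_s,D_s)$. The point $(1,0)$ is trivial, and splitting the messages between two schemes attains the segments in between.

The points are ordered, $0=r_0<r_1<\dots<r_K=1$. Indeed, for $s\ge1$,
\[
\frac{u_s}{c_s}=\frac{N(K-1)}{s}\sum_{i=0}^{K-1-s}(N-1)^i\,\frac{\binom{K-1}{s+i}}{\binom{K-1}{s}}
\]
is strictly decreasing in $s$. The next lemma therefore finishes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:tight}
For each $a\in[K]$, the right side of~\eqref{eq:final} equals $D_s$ at $r=r_s$, for both $s=a-1$ and $s=a$.
\end{lemma}

\begin{proof}
For $a=K$ the right side is $1-r$, and the claim is clear. Let $a<K$ and $s\in\{a-1,a\}$.

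We derived~\eqref{eq:line} as a nonnegative combination of the homogeneous linear inequalities \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:start}, $\Psi_K\ge0$ and $R_K\ge0$. It suffices to exhibit numbers $\phi_j(b)$ for which all of them are equalities when
\[
(h,U,r)=(d_s/N,\ u_s,\ c_s).
\]
Dividing~\eqref{eq:line} by $c_s+u_s$ then proves the claim. We take
\[
\phi_j(b)=\sum_B\mu(B)\min(b,|B\cap S|),
\]
where $S$ is any set of size $j$.

Every $B$ with $\mu(B)>0$ has $|B|\ge s+1\ge a$, so $\Psi_K=R_K=0$. If $|S|=a$, then $\phi_a(a)=\sum_B\mu(B)|B\cap S|=aU/N$ by~\eqref{eq:counts}. This is equality in~\eqref{eq:start}.

For $|S|=j$ and $\theta\notin S$, let
\[
g=a\sum_{B\ni\theta}\mu(B)+\sum_{B\not\ni\theta}\mu(B)\min(a,|B\cap S|).
\]
By symmetry $g$ depends only on $j$. We show that both sides of~\eqref{eq:A} and of~\eqref{eq:B} equal $Ng$.

For the left side of~\eqref{eq:A}, put $J=j+1$ and $k=|B\cap S^+|$. Checking the cases $k\le a$ and $k\ge a$ gives
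\begin{multline*}
(J-a+1)\min(a,k)+2\sum_{b=1}^{a-1}\min(b,k)\\
=ka+(J-k)\min(a,k).
\end{multline*}
The right side of this identity is the total coefficient of $\mu(B)$ in $g$, summed over the $J$ choices of $\theta$ in the fixed set $S^+$. So the bracket in~\eqref{eq:A} equals $Jg$.

For the left side of~\eqref{eq:B}, put $k=|B\cap S|$. If $\theta\in B$, the coefficient of $\mu(B)$ in the bracket is
\[
\sum_{b=1}^a\big[\min(b,k+1)-\min(b-1,k)\big]=a .
\]
If $\theta\notin B$, it is $\min(a,k)$. So the bracket equals $g$.

For the common right side, \eqref{eq:counts} gives
\begin{multline*}
aU+\phi_j(a)-Ng=\sum_{B\ni\theta}\mu(B)\min(a,|B\cap S|)\\
-(N-1)\sum_{B\not\ni\theta}\mu(B)\min(a,|B\cap S|).
\end{multline*}
Each $B\not\ni\theta$ with $|B|\ge s+1$ cancels against $B\cup\{\theta\}$. Only the sets $B\ni\theta$ of size $s+1$ remain. For them $|B\cap S|\le s\le a$, so they contribute
\[
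\sum_{B\ni\theta,\ |B|=s+1}|B\cap S|=j\binom{K-2}{s-1}=jr .
\]
Hence $aU+\phi_j(a)-jr=Ng$.
\end{proof}

\subsection{Example for $K=4$ and $N=2$}
This is the smallest case left open in~\cite{WBU}. The corner points are
\[
\big(0,\tfrac{15}8\big),\ \big(\tfrac1{15},\tfrac{22}{15}\big),\ \big(\tfrac15,1\big),\ \big(\tfrac13,\tfrac23\big),\ (1,0),
\]
and the unresolved segment was $\frac1{15}<r<\frac15$. It corresponds to $a=2$. Here $E_j=jr-2U+2h$, and \eqref{eq:start2}, \eqref{eq:A2} and~\eqref{eq:B2} give
\begin{align*}
\Psi_2&\le 2h-U,\\
\tfrac43(\Psi_3+R_3)&\le\Psi_2+E_2,\\
\tfrac32\Psi_4+R_4&\le\Psi_3+E_3,\\
2(\Psi_4+R_4)&\le\Psi_3+2R_3+E_3 .
\end{align*}
Add these with weights $1,1,\frac23,\frac23$. The terms $\Psi_2$, $\Psi_3$ and $R_3$ cancel, and $\Psi_4,R_4\ge0$ leaves $20h\ge17U-18r$. Since $D\ge2h$, this meets the scheme:
\[
D^*(r)=\frac{17-35r}{10},\qquad \frac1{15}\le r\le\frac15 .
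\]
At $r=\frac17$, for instance, the optimal cost is $\frac65$, while~\eqref{eq:oldbound} gives only $\frac87$.

\section{Conclusions and final remarks}\label{sec:conclusions}
The tradeoff between cache size and download cost in PIR with unknown and uncoded prefetching is now determined for all parameters, with no restriction on the answer functions. The earlier converse corresponds to strips of width one, where the copies do not overlap. Each wider strip supplies one more segment of the tradeoff, and the sorted order of Lemma~\ref{lem:sorted} lets a single strip account for all the demands.

Two neighboring problems are not covered. If the cache is coded \emph{across} messages, the bound~\eqref{eq:cachecost} no longer applies. If each database knows part of the cache, as in~\cite{WBUpartial}, the model and the achievable costs change. Lemmas~\ref{lem:chain} and~\ref{lem:sorted} hold for any function of independent messages, so they may be of use in both.

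\end{document}
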